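\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\CW}{\mathcal W}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\z}{\mathfrak z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ft}{\mathfrak t}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\bR}{\mathbf R}
\newcommand{\bV}{\mathbf V}
\newcommand{\RU}{\mathrm U}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
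\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Gelfand-Kazhdan criterion and multiplicity one]{The Gelfand-Kazhdan criterion is equivalent to multiplicity one for connected real groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gelfand-Kazhdan criterion of Sun and Zhu bounds the product of two multiplicities, one for a representation and one for its contragredient. For a connected real reductive group, and a reductive or Whittaker-induced subgroup with a unitary character, we show that it bounds each of them, and that the criterion for relative characters is also necessary for multiplicity one. As a consequence, the Gelfand properties GP1 and GP2 are equivalent for connected reductive algebraic groups over $\R$ and $\C$.
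\end{abstract}

\maketitle

\section{Relative characters and spherical subalgebras}

This section fixes the terminology and the class of subgroups to be considered. Background may be found in \cite{SZ} and \cite{Ti}.

Let $G$ be a real reductive group in the sense of \cite[Section 1]{SZ}, not necessarily linear. The letter $\pi$ always denotes an irreducible Casselman-Wallach representation of $G$. Its contragredient is $\pi^\vee$, and $\pi^{-\infty}$ is the strong dual of $\pi^\vee$. By \cite[Theorem 2.1]{SZ}, the matrix coefficient $c_{u\otimes v}(g)=\langle gu,v\rangle$ extends to a continuous bilinear map from $\pi^{-\infty}\times(\pi^\vee)^{-\infty}$ to the space $\mathrm C^{-\xi}(G)$ of tempered generalized functions.

For a closed subgroup $S$ with a continuous character $\chi$, put
\[
m(\pi,\chi):=\dim\Hom_S(\pi,\C_\chi).
\]
A \emph{relative character} of $\pi$ is a generalized function $F=c_{u\otimes v}$ with
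\[
u\in\Hom_S(\pi^\vee,\C_{\chi^{-1}}),\qquad v\in\Hom_S(\pi,\C_\chi).
\]
It is an eigenvector of $\RU(\g_\C)^G$, and
\begin{equation}\label{equiv}
F(sgs')=\chi(s)\chi(s')F(g),\qquad s,s'\in S.
\end{equation}

\medskip

Fix a Cartan involution $\theta$, with $K=G^\theta$ and $\g=\fk\oplus\p$. Fix also a nondegenerate invariant symmetric form $\kappa$ on $\g$ which extends the Killing form of $[\g,\g]$. Let $(e,h,f)$ be an $\fsl_2$-triple in $\g$, possibly zero, such that $\theta e=-f$ and all eigenvalues of $\ad h$ are even. Write $\fl$ for the centralizer of $h$, write $\n$ for the sum of the eigenspaces of $\ad h$ with positive eigenvalue, and put $N=\exp\n$. Let $R$ be a closed $\theta$-stable subgroup of $G$, with finitely many components, which centralizes the triple. A \emph{datum} is the group $S=RN$ together with a continuous character $\chi$ of $S$ such that
\[
\chi(\exp X)=\exp\bigl(\sqrt{-1}\,\kappa(f,X)\bigr),\qquad X\in\n.
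\]
The zero triple gives all reductive subgroups, with all their characters. The other triples give the Whittaker-induced models, such as the Bessel, Shalika and Ginzburg-Rallis models.

The datum is said to be \emph{of connected type} in either of the following cases.
\begin{itemize}
\item[(L)] $G$ is connected as a Lie group.
\item[(A)] $G=\bG(\R)$ for a connected reductive algebraic group $\bG$, the involution $\theta$ is algebraic, $R=\bR(\R)$ for a $\theta$-stable algebraic subgroup $\bR$ centralizing the triple, and $\chi$ is trivial on $[\bR,\bR](\R)$.
\end{itemize}
Neither $R$ nor $\bR$ is assumed to be connected.

\medskip

Write $\Int(\g)$ for the connected adjoint group of a reductive Lie algebra $\g$. Let $\h$ be a subalgebra which is reductive in $\g$, and let $\bH$ be the Zariski closure in $\Int(\g_\C)$ of the group generated by $\exp\ad\h$. We call $\h$ \emph{spherical} in $\g$ if $\bH$ has an open orbit in the flag variety of $\g_\C$. By a theorem of Brion and Vinberg, there are then only finitely many orbits (\cite[Section 25]{Ti}). A datum is called \emph{spherical} if $\fr$ is spherical in $\fl$.

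\begin{lem}\label{sph}
Let $\h$ be spherical in $\g$.
\begin{itemize}
\item[(a)] It is spherical in every reductive algebraic subalgebra which contains it.
\item[(b)] The centralizer in $\g$ of a Cartan subalgebra of $\h$ is a Cartan subalgebra of $\g$.
\end{itemize}
\end{lem}
\begin{proof}
The flag variety of the intermediate subalgebra embeds equivariantly in that of $\g_\C$, which gives (a). A maximal torus of $\bH$ has finitely many fixed points in each $\bH$-orbit, and hence in the flag variety. The fixed locus contains the flag variety of its centralizer, so the centralizer is a torus.
\end{proof}

\section{Statement of results}

The criterion of Gelfand and Kazhdan \cite{GK}, in the form given by Sun and Zhu \cite[Theorem 2.3(a)]{SZ}, concludes that
\[
m(\pi,\chi)\,m(\pi^\vee,\chi^{-1})\leq1 .
\]
This puts no bound on the first factor when the second one vanishes. In applications the gap is closed by finding, for the group at hand, an automorphism which preserves $S$ and carries every $\pi$ to $\pi^\vee$. In the general results of Aizenbud and Gourevitch \cite[Section 8]{AG} and of Chen, Sun and Weng \cite[Lemma 1.2 and Theorem 1.3]{CSW}, the existence of such an automorphism is an additional hypothesis. Our first theorem supplies it.

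\begin{thm}\label{thm1}
Let $(S,\chi)$ be a spherical datum of connected type. Then $G$ has a continuous automorphism $C$ such that
\[
C(S)=S,\qquad \chi\circ C=\chi^{-1}\ \text{ on }S,\qquad \pi\circ C\cong\pi^\vee\ \text{ for all }\pi.
\]
In particular, $m(\pi,\chi)=m(\pi^\vee,\chi^{-1})$ for all $\pi$.
\end{thm}

\begin{rmk}
Without a subgroup, this is the real Chevalley involution of Vogan \cite[Section I.7]{BW} and Adams \cite{Ad}; see also Prasad \cite{Pr}. Akhiezer and Vinberg \cite{AV} showed that a reductive spherical subgroup of a complex group is stable under a complex Chevalley involution (see also \cite{AP}), and we borrow the word ``adapted'' from this work. The difficulty over $\R$ is that a Chevalley involution which preserves the subgroup need not carry $\pi$ to $\pi^\vee$. An example is $g\mapsto{}^tg^{-1}$ on $\mathrm{SL}_2(\R)$, with the diagonal subgroup. We use \cite{Ad} and Kr\"amer's classification \cite{Kr}, but no classification of real pairs.
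\end{rmk}

The main result is the following exact form of the criterion.

\begin{thm}\label{thm2}
Let $(S,\chi)$ be a datum of connected type. Assume that $\chi$ is unitary, or else that the datum is spherical. Then the following are equivalent.
\begin{itemize}
\item[(a)] Some continuous anti-automorphism $\sigma$ of $G$ fixes all relative characters of all $\pi$.
\item[(b)] $m(\pi,\chi)\,m(\pi^\vee,\chi^{-1})\leq1$ for all $\pi$.
\item[(c)] $m(\pi,\chi)\leq1$ for all $\pi$.
\end{itemize}
When they hold, the datum is spherical, and $m(\pi,\chi)=m(\pi^\vee,\chi^{-1})$ for all $\pi$.
\end{thm}

The implication from (a) to (b) is due to Sun and Zhu. The other two, from (b) to (c) and from (c) to (a), are the new ones. For finite groups, a converse to the criterion was obtained under certain conditions by Aizenbud \cite{Ai}.

Aizenbud, Gourevitch and Sayag \cite[Definition 2.2.1]{AGS} call (c) and (b) the properties GP1 and GP2, when $S$ is reductive and $\chi$ is trivial. Their equivalence is left open in \cite[Section 8.1]{AG}, and as far as we know it has remained so. Every reductive algebraic subgroup is stable under some Cartan involution, so Theorem \ref{thm2} contains both parts of the next statement.

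\begin{cor}\label{cor}
\textup{(a)} Let $(S,\chi)$ be as in Theorem \ref{thm2}. Assume the hypothesis of \cite[Theorem 2.3(a)]{SZ}: some continuous anti-automorphism of $G$ fixes every eigenvector of $\RU(\g_\C)^G$ in $\mathrm C^{-\xi}(G)$ which satisfies \eqref{equiv}. Then
\[
m(\pi,\chi)=m(\pi^\vee,\chi^{-1})\leq1\quad\text{for all }\pi.
\]

\textup{(b)} For a connected reductive algebraic group over $\R$ or $\C$, and any reductive algebraic subgroup, GP1 and GP2 are equivalent.
\end{cor}

\begin{rmk}
Sun and Zhu allow two arbitrary closed subgroups $S_1,S_2$. The conclusion cannot be improved in that generality.

(A) Take $G=G_1\times G_1$, $S_1=G_1\times1$ and $S_2=1\times G_1$, with trivial characters. The invariant generalized functions are constant, so their hypothesis holds. But $\Hom_{S_1}(\C\otimes\tau,\C)$ is the whole dual of $\tau$.

(B) Let $MAN$ be a minimal parabolic subgroup of $G=\mathrm{SO}_0(4,1)$. Take $S=AN$ and $\chi(an)=a^\lambda$, with $\lambda\ne0$ imaginary. On solutions of \eqref{equiv}, the Casimir operator is $\langle\lambda,\lambda-2\rho\rangle$ plus the Casimir operator of $M$ acting on the left. It is also $\langle\lambda,\lambda+2\rho\rangle$ plus that of $M$ acting on the right. Since $\langle\lambda,\rho\rangle$ is not real, every $M\times M$-component of a solution vanishes, and the hypothesis holds vacuously. Yet $m(\pi,\chi)\geq\dim\tau$ if $\pi$ embeds in the unnormalized induction of $\tau\otimes\chi$, where $\tau$ is any irreducible representation of $M=\mathrm{SO}(3)$.

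(C) Connectedness is needed in both theorems. Let $G=S=\mathbb F_5\rtimes\mathbb F_5^\times$, and let $\chi$ have order four. Then (c) holds. All automorphisms of $G$ are inner, so none inverts $\chi$. Thus (a) and the first assertion of Theorem \ref{thm1} fail.
\end{rmk}

We have not been able to decide whether (b) implies (c) for data which are not of connected type. For algebraic groups, and in particular for the trivial character of a reductive subgroup, the following result confines a possible failure to non-real infinitesimal characters.

\begin{prp}\label{disc}
Let $G=\bG(\R)$, where $\bG$ is reductive and possibly disconnected, and let $\theta$ be algebraic. Let $(S,\chi)$ be any datum, spherical or not, with $\chi$ real on $\exp(\fr\cap\p)$. If the constituents of $\pi|_{\bG^0(\R)}$ have real infinitesimal character, then $m(\pi,\chi)=m(\pi^\vee,\chi^{-1})$.
\end{prp}

\section{Proof of Theorem \ref{thm1}}

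We first work with real reductive Lie algebras. Recall that a Cartan subalgebra is fundamental if it has no real root.

\begin{lem}[Vogan, Adams]\label{adams}
There are automorphisms of $\g$ which equal $-1$ on a fundamental Cartan subalgebra. They are involutions, and they lie in a single coset $\CC(\g)$ of $\Int(\g)$. For every Cartan subalgebra $\ft$, some element of $\CC(\g)$ equals $-1$ on $\ft$.
\end{lem}
\begin{proof}
Apply \cite[Theorem 1.2]{Ad} to the simply connected algebraic group with Lie algebra $[\g,\g]$, whose group of real points is connected. That theorem gives existence, and uniqueness up to inner conjugation. It also says that the involution sends each semisimple real element to a real conjugate of its inverse. For the last assertion, take an element which generates a Zariski dense subgroup of the torus attached to $\ft$.
\end{proof}

Call a reductive subalgebra $\m$ \emph{adapted} if some element of $\CC(\g)$ restricts to an element of $\CC(\m)$. In that case every element of $\CC(\m)$ extends to an element of $\CC(\g)$. A direct sum of adapted pairs is adapted.

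\begin{lem}\label{adapted}
The following are adapted: a reductive subalgebra of full rank, the diagonal in $\m\oplus\m$, and a real form $\m$ of a complex semisimple Lie algebra.
\end{lem}
\begin{proof}
In the first case, choose $C\in\CC(\g)$ equal to $-1$ on a fundamental Cartan subalgebra of $\m$. It exchanges opposite root spaces, so it preserves $\m$. In the other two cases, take $C\in\CC(\m)$ and extend it diagonally or complex linearly. Note that all Cartan subalgebras of a complex Lie algebra are fundamental.
\end{proof}

\begin{lem}\label{simple}
Let $\g$ be simple. Let $\h$ be a proper semisimple spherical subalgebra with trivial centralizer in $\Int(\g_\C)$. Then one of the following holds.
\begin{itemize}
\item[(i)] $\h$ lies in a proper semisimple adapted subalgebra.
\item[(ii)] $\dim\h$ is the number of positive roots of $\g_\C$, and some element of $\CC(\g)$ preserves $\h$.
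\end{itemize}
\end{lem}
\begin{proof}
Consider first a complex pair $(\g',\h')$ with the same properties, where $\g'$ is complex simple. By \cite{Kr}, it is symmetric or belongs to one of twelve further types. For inner involutions, and for ten of the twelve types, $\h'$ lies in a proper reductive subalgebra of full rank, and so has nontrivial centralizer. There remain
\begin{gather*}
(\fsl_n,\so_n),\quad(\fsl_{2n},\mathfrak{sp}_{2n}),\quad(\so_{a+b},\so_a\oplus\so_b)\ \ (a,b\text{ odd}),\\
(E_6,F_4),\quad(E_6,C_4),\quad(\so_7,G_2),\quad(\so_8,G_2).
\end{gather*}
These pairs have the following property, a special case of \cite{AV}.
\begin{itemize}
\item[($*$)] For each Cartan subalgebra of $\h'$, some automorphism $C_0$ of $\g'$ preserves $\h'$ and equals $-1$ on the centralizer of that Cartan subalgebra.
\end{itemize}
Indeed, for $(\so_7,G_2)$ take an element of $G_2$ which represents $-1$ in its Weyl group. In the other cases, $\h'$ is the fixed algebra of $t\tau_0$, where $\tau_0$ preserves a pinning and $t$ is a $\tau_0$-fixed element of the adjoint torus with $t^2=1$. The Chevalley involution of the pinning commutes with $t$ and $\tau_0$.

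Suppose that $\g$ has a complex structure, and put $\m=\h+\sqrt{-1}\,\h\subset\g$. If $\m=\g$, then $\h$ is a real form, which is adapted. Otherwise $\m$ is the projection of $\h_\C$ to a simple factor of $\g_\C$. The pair $(\g,\m)$ is therefore on the list, and $\m$ is adapted by ($*$). So (i) holds.

From now on $\g_\C$ is simple. Suppose that $\h_\C$ has no outer automorphism. Then $\h$ has a compact Cartan subalgebra $\fc$. Its centralizer $\ft$ is a Cartan subalgebra of $\g$. It is fundamental, because a real root would vanish on $\fc$. Take $C_0$ as in ($*$) for $\fc_\C$. After multiplying it by an element of $\exp\ad\fc_\C$, we may assume that it restricts to an element of $\CC(\h)$. Let $\overline{C_0}$ be its conjugate with respect to $\g$. Then $\overline{C_0}C_0^{-1}$ is trivial on $\ft_\C$, hence inner, and it centralizes $\h$. So $\overline{C_0}=C_0$. Thus $C_0\in\CC(\g)$, and $\h$ is adapted.

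The only pairs left are $(\fsl_{2n},\so_{2n})$, and $(\so_{2n},\so_n\oplus\so_n)$ with $n$ odd. In both, $\h_\C$ is the fixed algebra of an involution $\tau$ which equals $-1$ on a Cartan subalgebra. This gives the dimension in (ii). The involution $\tau$ is real, since it is determined by $\h$. The centralizer $\ft$ of a regular semisimple element of $\g^{-\tau}$ is a Cartan subalgebra on which $\tau=-1$. Choose $C\in\CC(\g)$ equal to $-1$ on $\ft$. Then $C=t\tau$, where $t$ is a real point of the corresponding maximal torus of $\Int(\g_\C)$. These real points form a product of copies of $\R^\times$, $\C^\times$ and the circle, whose identity component lies in $\Int(\g)$. We may therefore arrange that $t^2=1$. Then $C$ commutes with $\tau$, and preserves $\h$.
\end{proof}

\begin{lem}\label{key}
If $\h$ is spherical in $\g$, then some element of $\CC(\g)$ preserves $\h$ and equals $-1$ on its center.
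\end{lem}
\begin{proof}
We use induction on $\dim\g$. By Lemma \ref{sph}(a), we are done whenever $\h$ lies in a proper adapted algebraic subalgebra.

The centralizer $Z$ of $\h$ in $\Int(\g_\C)$ is defined over $\R$, and by Lemma \ref{sph}(b) it lies in a maximal torus. So $\g^Z$ is reductive of full rank and contains $\h$. By Lemma \ref{adapted} we may assume that $Z=1$. The center of $\h$ then lies in the center of $\g$, on which all of $\CC(\g)$ acts by $-1$. Hence we may also assume that $\g$ and $\h$ are semisimple, and that $\h\ne\g$.

Suppose that $\h$ projects onto every simple ideal of $\g$. Then its projection to the sum of some two simple ideals is the graph of an isomorphism, and Lemma \ref{adapted} applies.

Otherwise write $\g=\g_1\oplus\g'$, where $\g_1$ is simple and the projection $\h_1$ of $\h$ to $\g_1$ is proper. Lemma \ref{simple} applies to $(\g_1,\h_1)$. In case (i) we are done. In case (ii), put $\h'=\h\cap\g'$, and let $\h''$ be the complementary ideal of $\h$. Choose Borel subalgebras with
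\[
\h_\C+\mathfrak b_1+\mathfrak b'=\g_\C.
\]
By the dimension in (ii), $\h_{1,\C}\cap\mathfrak b_1=0$. It follows that $\h'_\C+\mathfrak b'=\g'_\C$, so $\h'$ is spherical in $\g'$. Its centralizer in $\g'$ is abelian by Lemma \ref{sph}(b), and contains the projection of the semisimple algebra $\h''$. That projection is therefore zero, and $\h=\h_1\oplus\h'$. Now combine (ii) with the induction hypothesis for $(\g',\h')$.
\end{proof}

\begin{lem}\label{polar}
Given $C\in\CC(\g)$, there is $C'\in\CC(\g)$ which commutes with $\theta$ and preserves every subspace stable under both $C$ and $\theta$. If $C$ and $\theta$ commute on such a subspace, then $C'=C$ on it.
\end{lem}
\begin{proof}
Use the polar decomposition $C=C'\exp\ad Y$, with $Y\in\p$. We have $\exp(2\ad Y)=(\theta C\theta)^{-1}C$, and $\ad Y$ is diagonalizable over $\R$. So $\exp\ad Y$ preserves, or fixes pointwise, each subspace that $\exp(2\ad Y)$ does.
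\end{proof}

We now return to the datum of Theorem \ref{thm1}. Put $x:=e-f\in\fk$.

\begin{lem}\label{triple}
Some $C\in\CC(\g)$ commutes with $\theta$, sends $(e,h,f)$ to $(-e,h,-f)$, preserves $\fr$, and equals $-1$ on the center of $\fr$.
\end{lem}
\begin{proof}
Let $\z$ be the centralizer of the triple, $\fc$ a fundamental Cartan subalgebra of $\z$, and $\m$ the centralizer of $\fc$ in $\g$. Then $\m$ has full rank and contains the triple. As $x$ is elliptic, some $C\in\CC(\m)$ sends $x$ to $-x$.

By a theorem of Rao \cite[Theorem 9.4.6]{CM}, two real $\fsl_2$-triples are conjugate under the adjoint group if their elements $e-f$ are. This applies to $(Ce,Ch,Cf)$ and $(-e,h,-f)$, so we may assume that these are equal. Extend $C$ to an element of $\CC(\g)$. It preserves $\z$, and it equals $-1$ on $\fc$ because $\fc$ is central in $\m$. Hence $C|_\z\in\CC(\z)$.

Since $\fr\subset\z\subset\fl$, the algebra $\fr$ is spherical in $\z$. By Lemma \ref{key}, multiplying $C$ by an element of $\Int(\z)$ gives the required behavior on $\fr$, and does not affect the triple. Finally apply Lemma \ref{polar}.
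\end{proof}

Fix such a $C$. Fix also a $\theta$-stable fundamental Cartan subalgebra $\ft$ containing $x$, and $C_1\in\CC(\g)$ which equals $-1$ on $\ft$ and commutes with $\theta$. Then
\begin{equation}\label{Ck}
C=\Ad(k)\,C_1\quad\text{for some $k\in K^\circ$ which centralizes $x$.}
\end{equation}

The next lemma is essentially in \cite{BW} and \cite{Ad}. We prove it because we need it for covering groups, and with the sign of the form.

\begin{lem}\label{form}
The map $C_1$ lifts to an involution of $G$, and $\pi\circ C_1\cong\pi^\vee$ for all $\pi$. The resulting bilinear form $B_1$ on $\pi$, which satisfies $B_1(gu,C_1(g)v)=B_1(u,v)$, is symmetric.
\end{lem}
\begin{proof}
In case (A), $C_1$ acts by $-1$ on the root datum, so it lifts to $\bG$. In case (L), it lifts to the universal cover of $G$ and inverts its center, which lies in $\exp\ft$. So it descends to $G$.

Let $g=y\exp Y$, where $y\in K$, $Y\in\p$ and $\Ad(y)Y=Y$. We claim that $C_1(g)$ is $G^\circ$-conjugate to $g^{-1}$. In case (A), $g$ lies in a maximal torus defined over $\R$, and Lemma \ref{adams} applies. In case (L), we may assume that $y\in\exp\ft$. Then $C_1(y)=y^{-1}$, and $C_1$ restricts to an element of $\CC(\g^y)$. Apply Lemma \ref{adams} to a Cartan subalgebra of $\g^y$ containing $Y$. This proves the claim.

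Every regular semisimple element is conjugate to such a $g$. By Harish-Chandra's regularity theorem, $\pi\circ C_1$ and $\pi^\vee$ have the same character, so they are isomorphic. By Schur's lemma, $B_1$ is symmetric or skew.

Let $\mu\subset\pi$ be a lowest $K$-type. It has multiplicity one, by \cite{V1} in case (L) and \cite[Chapter 6]{V2} in case (A). The claim and the Cartan decomposition show that $C_1(y)^{-1}$ is $K^\circ$-conjugate to $y$, for all $y\in K$. Hence $\mu\circ C_1\cong\mu^\vee$, and $B_1$ is nondegenerate on $\mu$. If $P$ is a $K^\circ$-endomorphism of $\mu$, with adjoint $P^*$, then
\[
\tr\bigl(P^*\mu(y)\bigr)=\tr\bigl(P\mu(C_1(y)^{-1})\bigr)=\tr\bigl(P\mu(y)\bigr),\qquad y\in K.
\]
So $P^*=P$. Taking $P$ to be a projection, we see that $B_1$ is nondegenerate on an irreducible $K^\circ$-summand of $\mu$. Distinct weight spaces of this summand are orthogonal, since $C_1=-1$ on $\ft\cap\fk$. Its highest weight vector is therefore not isotropic, and $B_1$ is symmetric.
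\end{proof}

By \eqref{Ck}, $C$ also lifts to $G$, and $\pi\circ C\cong\pi^\vee$. Put
\[
z:=k\,C_1(k),\qquad B(u,v):=B_1(u,k^{-1}v).
\]
Then $C^2=\Ad(z)$ and $C(z)=z$. Moreover
\begin{equation}\label{B}
B(gu,C(g)v)=B(u,v),\qquad B(u,v)=B(v,zu).
\end{equation}
It remains to control $z$ and the component group of $R$.

\begin{lem}\label{comp}
Let $\bM$ be a connected complex reductive group, $C_1$ an involution which inverts a maximal torus, and $k\in\bM$. Put $C=\Ad(k)C_1$ and $z=kC_1(k)$. Let $\bV$ be a reductive spherical subgroup, and $\phi$ an algebraic character of $\bV$. Assume that $C(\bV^\circ)=\bV^\circ$, and that $\phi\circ C=\phi^{-1}$ on $\bV^\circ$. Then $z$, and $rC(r)$ for all $r\in\bV$, lie in $\bV^\circ\cap\ker\phi$.
\end{lem}
\begin{proof}
Let $E$ be an irreducible algebraic representation of $\bM$. It has a nondegenerate form $B_1$ as in Lemma \ref{form}, symmetric by the same highest weight argument. So it has a form $B$ satisfying \eqref{B}. Let $E_\phi$ be the $\phi$-eigenspace of $\bV^\circ$. It has dimension at most one, because $\bV^\circ$ has an open orbit in the flag variety. By complete reducibility and the assumption on $\phi$, the form $B$ is nondegenerate on $E_\phi$.

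The elements $r$, $C(r)$ and $z$ normalize $\bV^\circ$ and fix $\phi|_{\bV^\circ}$. They therefore act on $E_\phi$ by scalars, and \eqref{B} shows that $rC(r)$ and $z$ act trivially. Since $E$ is arbitrary, right translation by either element fixes every regular function $F$ on $\bM$ such that $F(gv)=\phi(v)F(g)$ for $v\in\bV^\circ$. As $\bM/\bV^\circ$ is affine, these functions take arbitrary values at two points in distinct cosets. The lemma follows.
\end{proof}

\begin{proof}[End of proof of Theorem \ref{thm1}]
An inner automorphism of $\g_\C$ which centralizes $\fr$ carries $h$ to a nonzero multiple of $x$. So $\fr$ is spherical in $\g^x$. Also, by Lemma \ref{triple}, $C$ acts by $-1$ on $\fr/[\fr,\fr]$.

In case (A), apply Lemma \ref{comp} to the connected group $\bM=Z_{\bG}(x)(\C)$, to $\bV=\bR(\C)$, and to all algebraic characters $\phi$. It shows that $z$ and $rC(r)$, for $r\in R$, lie in $[\bR,\bR](\R)$.

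In case (L), let $\bM$ be the complexification of the connected compact group $Z_K(x)$, and let $\bV$ be that of $R\cap K$. We check that $\bV$ is spherical in $\bM$. Let $\bH$ be the Zariski closure attached to $\fr\subset\g^x$. The closure of the split part of the center is a torus inverted by $\theta$, so $\Lie(\bH)^\theta=\ad(\fr\cap\fk)_\C$. The flag variety $\mathcal B'$ of $\bM$ is the orbit of a $\theta$-stable Borel subalgebra in the flag variety of $\g^x_\C$. One of the finitely many $\bH$-orbits contains a neighborhood in $\mathcal B'$ of some point $b$. Then $T_b\mathcal B'\subset\Lie(\bH)\cdot b$. Taking $\theta$-fixed vectors gives $T_b\mathcal B'=(\fr\cap\fk)_\C\cdot b$, as required.

Now Lemma \ref{comp}, with $\phi=\chi|_{R\cap K}$, shows that $z$ and $rC(r)$, for $r\in R\cap K$, lie in $R\cap\ker\chi$. Recall that $R=(R\cap K)R^\circ$, and that $C$ preserves $R^\circ$ and inverts $\chi$ on it.

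In both cases we conclude that $C(R)\subset R$, that $\chi\circ C=\chi^{-1}$ on $R$, and that
\begin{equation}\label{z}
z\in R,\qquad\chi(z)=1.
\end{equation}
As $C^2=\Ad(z)$, we have $C(R)=R$. Finally, $C$ fixes $h$ and negates $f$, so it preserves $N$ and inverts $\chi|_N$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

We first show that sphericity is automatic for unitary $\chi$. The underlying principle, that multiplicity one forces invariant differential operators to commute, is classical; see \cite{Vi}. Put
\[
w:=\exp(e)\exp(-f)\exp(e).
\]
This element centralizes $R$, and sends $(e,h,f)$ to $(-f,-h,-e)$.

\begin{lem}\label{auto}
Let $(S,\chi)$ be of connected type, with $\chi$ unitary. If $m(\pi,\chi)\leq1$ for all unitarizable $\pi$, then the datum is spherical.
\end{lem}
\begin{proof}
Let $\q=\fl\oplus\n$, and let $\bar\q$ be the opposite parabolic subalgebra. Let $J$ be the right ideal of $\RU(\g_\C)$ generated by all $X-d\chi(X)$ with $X\in\n$. Put
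\[
\CW:=\{a\in\RU(\bar\q_\C):[\n,a]\subset J\}.
\]
Composition with an element of $\CW^R$ preserves $\Hom_S(\pi,\C_\chi)$. So for $a,b\in\CW^R$ and unitarizable $\pi$, this space is annihilated by $[a,b]$.

The element $w$ identifies $\n$ with its dual as an $R$-module, so $S$ is unimodular. Evaluation at $1$ is thus a $\chi$-equivariant distribution vector of $L^2(S\backslash G,\chi)$. By Penney's theorem \cite{Pe}, a distribution vector of a direct integral is, in an essentially unique way, an integral of distribution vectors of the fibers. Decompose into irreducible representations. By uniqueness almost all the components are $\chi$-equivariant, so $([a,b]F)(1)=0$ for every smooth vector $F$.

By the Poincar\'e-Birkhoff-Witt theorem, $[a,b]$ then lies in the right ideal of $\RU(\bar\q_\C)$ generated by all $X-d\chi(X)$ with $X\in\fr$. Let $\eta:\RU(\bar\q_\C)\to\RU(\fl_\C)$ be the projection, which is an algebra homomorphism. We obtain
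\begin{equation}\label{comm}
[\eta(a),\eta(b)]\in\sum_{X\in\fr}(X-d\chi(X))\,\RU(\fl_\C),\qquad a,b\in\CW^R.
\end{equation}

Put $\xi=\sqrt{-1}f$. Use $\kappa$ to identify the symmetric algebra of $\bar\q_\C$ with $\C[\xi+\q_\C]$, and give the $(-2j)$-eigenspace of $\ad h$ the degree $j+1$. We use two facts, due to Kostant and Lynch; see \cite[Lemma 2.1 and Theorem 4.1]{GG}. First, the action map $N_\C\times(\xi+\g_\C^e)\to\xi+\q_\C$ is an isomorphism. Second, $\operatorname{gr}\CW=\C[\xi+\q_\C]^N$.

Since $R$ acts completely reducibly, every homogeneous $p\in\C[\xi+\q_\C]^{RN}$ is the symbol of some $a\in\CW^R$. The ordinary symbol of $\eta(a)$, in the same degree, is the function $p_0(Y):=p(\xi+Y)$ on $\fl_\C$. By \eqref{comm}, the Poisson bracket of any two such functions $p_0$ vanishes on $\fr^\perp\subset\fl_\C$.

The point $h$ lies in $\fr^\perp$ and is fixed by $R$. Moreover
\[
\q_\C=\fl_\C\oplus[\n_\C,\xi+h],
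\]
because $\ad h$ is invertible on $\n$ and $\ad\xi$ lowers weights. Thus $\xi+\fl_\C$ is transversal to the $N_\C$-orbit at $\xi+h$, and the restrictions of $N$-invariant polynomials include local coordinates on $\fl_\C$ at $h$. By complete reducibility, every element of $\C[\fl_\C]^R$ agrees to any prescribed order at $h$ with some $p_0$, where $p$ is $RN$-invariant. Hence the bracket of any two elements of $\C[\fl_\C]^R$ vanishes on $\fr^\perp$ to infinite order at $h$, and so vanishes on all of $\fr^\perp$.

As $\Ad(G)\subset\Int(\g_\C)$, the group $R$ acts on $\fl_\C$ through $\mathbf L:=\Int(\fl_\C)$. Let $\bH$ be the Zariski closure of its image, a reductive group. The $\mathbf L$-invariant regular functions on $T^*(\mathbf L/\bH)$ are the restrictions of elements of $\C[\fl_\C]^R$ to the annihilator of $\Lie(\bH)$ in $[\fl,\fl]_\C$. This annihilator lies in $\fr^\perp$, so these functions Poisson commute. An affine homogeneous space with this property is spherical (\cite{Vi}, \cite[Section 25]{Ti}).
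\end{proof}

\begin{proof}[End of proof of Theorem \ref{thm2}]
That (a) implies (b) is what is proved in \cite[Section 4]{SZ}, where the hypothesis is applied only to relative characters. Briefly, take nonzero $u$ and $v$ in the two Hom spaces. The $\sigma$-invariance of $c_{u\otimes v}$ shows that a Schwartz density $\omega$ annihilates $u$ exactly when $(\sigma_*\omega)^\vee$ annihilates $v$ (\cite[Lemma 4.1]{SZ}). So the annihilator of $u$ does not depend on $u$, and Schur's lemma determines $u$ up to a scalar. The same holds for $v$.

If $\pi$ is unitarizable and $\chi$ is unitary, complex conjugation gives $m(\pi,\chi)=m(\pi^\vee,\chi^{-1})$. By Lemma \ref{auto}, each of (b) and (c) therefore implies that the datum is spherical. Theorem \ref{thm1} then gives the same equality for all $\pi$. Hence (b) and (c) are equivalent.

Assume (c). Let $C$, $z$ and $B$ be as in Section 3, and put $\sigma(g):=C(g^{-1})$. Use $B$ to identify $\pi^\vee$ with $\pi\circ C$. Matrix coefficients then become generalized functions $c_{u,v}$ with $u,v\in\pi^{-\infty}$, given on smooth vectors by $c_{u,v}(g)=B(gu,v)$. For smooth vectors, \eqref{B} and $C(z)=z$ give
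\[
B\bigl(C(g^{-1})u,v\bigr)=B\bigl(v,C(zg^{-1})u\bigr)=B(gz^{-1}v,u).
\]
By continuity and density,
\begin{equation}\label{swap}
c_{u,v}\circ\sigma=c_{z^{-1}v,\,u},\qquad u,v\in\pi^{-\infty}.
\end{equation}

Since $C(S)=S$ and $\chi\circ C=\chi^{-1}$, the relative characters are the $c_{u,v}$ for which both $u$ and $v$ lie in the $\chi$-eigenspace of $S$ in $\pi^{-\infty}$. This space has dimension $m(\pi,\chi)\leq1$, and $z$ acts trivially on it by \eqref{z}. So \eqref{swap} gives $c_{u,v}\circ\sigma=c_{u,v}$. This proves (a).
\end{proof}

\section{Proof of Proposition \ref{disc}}

Put $K_0=K\cap\bG^0(\R)$. Following Adams, van Leeuwen, Trapa and Vogan, call a Hermitian form on a $(\g_\C,K_0)$-module $c$-invariant if it is $K_0$-invariant and
\[
\langle Xu,v\rangle=-\langle u,\theta(X)v\rangle,\qquad X\in\g.
\]
By \cite[Proposition 10.7]{ALTV}, an irreducible module with real infinitesimal character has a nondegenerate $c$-invariant form. It is unique up to a positive scalar if we require, as we may, that it be positive definite on the lowest $K_0$-types.

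\begin{lem}\label{cform}
For $\pi$ as in Proposition \ref{disc}, there is an antilinear topological isomorphism $\pi\to\pi^\vee$ which intertwines $g$ with $\theta(g)$.
\end{lem}
\begin{proof}
The Harish-Chandra module of $\pi$ is a finite direct sum of irreducible $(\g_\C,K_0)$-modules. For any $c$-invariant form on it, distinct isotypic components are orthogonal. On each component, the form is the tensor product of the normalized form with a Hermitian form on the multiplicity space.

Call the form positive if all the forms on the multiplicity spaces are positive definite. Positive forms are nondegenerate, and they make up a nonempty convex cone. The cone is stable under $K$, since $K$ commutes with $\theta$ and carries lowest $K_0$-types to lowest $K_0$-types. Averaging over $K/K_0$ gives a $K$-invariant positive form. This is the required isomorphism on Harish-Chandra modules, and it extends by the Casselman-Wallach theorem.
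\end{proof}

The automorphism $\theta':=\Ad(w)\circ\theta$ fixes the triple and agrees with $\theta$ on $R$. So it preserves $S$. The character $\chi$ is unitary and $\theta'$-invariant on $R\cap K$ and on $N$, and it is real on $\exp(\fr\cap\p)$. Hence $\bar\chi\circ\theta'=\chi^{-1}$. Composing the map of Lemma \ref{cform} with the action of $w$, we get an antilinear bijection between $\Hom_S(\pi,\C_\chi)$ and $\Hom_S(\pi^\vee,\C_{\chi^{-1}})$. This proves Proposition \ref{disc}.

\begin{thebibliography}{ALTV}

\bibitem[Ad]{Ad} J. Adams, \emph{The real Chevalley involution}, Compos. Math. 150 (2014), 2127--2142.

\bibitem[ALTV]{ALTV} J. Adams, M. van Leeuwen, P. Trapa and D. Vogan, \emph{Unitary representations of real reductive groups}, Ast\'erisque 417 (2020).

\bibitem[Ai]{Ai} A. Aizenbud, \emph{The Gelfand-Kazhdan criterion as a necessary and sufficient criterion}, arXiv:2009.04230.

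\bibitem[AG]{AG} A. Aizenbud and D. Gourevitch, \emph{Generalized Harish-Chandra descent, Gelfand pairs, and an Archimedean analog of Jacquet-Rallis's theorem}, with an appendix by the authors and E. Sayag, Duke Math. J. 149 (2009), 509--567.

\bibitem[AGS]{AGS} A. Aizenbud, D. Gourevitch and E. Sayag, \emph{$(\mathrm{GL}_{n+1}(F),\mathrm{GL}_n(F))$ is a Gelfand pair for any local field $F$}, Compos. Math. 144 (2008), 1504--1524.

\bibitem[AP]{AP} D. Akhiezer and A. P\"uttmann, \emph{Antiholomorphic involutions of spherical complex spaces}, arXiv:math/0601625.

\bibitem[AV]{AV} D. Akhiezer and E. Vinberg, \emph{Weakly symmetric spaces and spherical varieties}, Transform. Groups 4 (1999), 3--24.

\bibitem[BW]{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[CSW]{CSW} F. Chen, B. Sun and Y. Weng, \emph{Vector-valued Gelfand-Kazhdan criterion}, arXiv:2601.23199.

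\bibitem[CM]{CM} D. Collingwood and W. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[GG]{GG} W. L. Gan and V. Ginzburg, \emph{Quantization of Slodowy slices}, Int. Math. Res. Not. 2002, no. 5, 243--255.

\bibitem[GK]{GK} I. M. Gelfand and D. Kazhdan, \emph{Representations of the group $\mathrm{GL}(n,K)$ where $K$ is a local field}, in: Lie groups and their representations, Halsted, 1975, 95--118.

\bibitem[Kr]{Kr} M. Kr\"amer, \emph{Sph\"arische Untergruppen in kompakten zusammenh\"angenden Liegruppen}, Compos. Math. 38 (1979), 129--153.

\bibitem[Pe]{Pe} R. Penney, \emph{Abstract Plancherel theorems and a Frobenius reciprocity theorem}, J. Funct. Anal. 18 (1975), 177--190.

\bibitem[Pr]{Pr} D. Prasad, \emph{Generalizing the MVW involution, and the contragredient}, Trans. Amer. Math. Soc. 372 (2019), 615--633.

\bibitem[SZ]{SZ} B. Sun and C.-B. Zhu, \emph{A general form of Gelfand-Kazhdan criterion}, Manuscripta Math. 136 (2011), 185--197.

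\bibitem[Ti]{Ti} D. Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci. 138, Springer, 2011.

\bibitem[Vi]{Vi} E. Vinberg, \emph{Commutative homogeneous spaces and co-isotropic symplectic actions}, Russian Math. Surveys 56 (2001), 1--60.

\bibitem[V1]{V1} D. Vogan, \emph{The algebraic structure of the representation of semisimple Lie groups I}, Ann. of Math. 109 (1979), 1--60.

\bibitem[V2]{V2} D. Vogan, \emph{Representations of real reductive Lie groups}, Progr. Math. 15, Birkh\"auser, 1981.

\end{thebibliography}

\end{document}
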